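# The step size threshold of the variance-reduced stochastic proximal point method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the largest effective step size for which the stochastic proximal point method with SVRG-type variance reduction converges on weakly convex composite problems. The threshold depends on the weak convexity and the similarity of the components, but not on their Lipschitz constants. Below it, the inexact method converges almost surely and in mean square, with an explicit rate. Above it, the exact method diverges in expectation on a problem with at most four variables. The same construction shows that the factor $N^{2/3}$ in the nonconvex complexity of this method, and of SVRG itself, cannot be improved by any choice of constant parameters.

## 1. Introduction

We study the problem

$$\min_{x\in\mathbb R^n}\ \psi(x):=f(x)+\varphi(x),\qquad f:=\frac1N\sum_{i=1}^NF_i,\qquad F_i(x):=f_i(A_ix),\tag{1.1}$$

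where each $f_i$ is continuously differentiable and $\gamma_i$-weakly convex, and $\varphi$ is closed, proper, and convex.

Milzarek, Schaipp, and Ulbrich [14] proposed the method SNSPP for (1.1). Between two full gradient evaluations, it takes $m$ inexact implicit steps on batches of size $b$. For $L_i$-smooth $f_i$, their main result [14, Thm. 6.1 and Cor. 6.2] proves convergence to stationarity for step sizes up to the order

$$\big[(1+m/\sqrt b)\bar L+\bar M\big]^{-1},\qquad \bar L:=\max_iL_i\|A_i\|^2,\quad \bar M:=\max_i\gamma_i\cdot\max_i\|A_i\|^2.\tag{1.2}$$

This is the range known for the explicit proximal SVRG method, although SNSPP tolerates much larger steps in their experiments. We show that the worst-case threshold has the order

$$\alpha^\star:=\min\Big\{\frac1\delta\sqrt{\frac bm},\ \Big(\frac{b}{\rho\,\delta^2m^2}\Big)^{1/3}\Big\}.\tag{1.3}$$

Here $\rho$ measures weak convexity and $\delta$ measures the dissimilarity of the components. One can always take $\rho\le\bar M$ and $\delta\le\bar L$.

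### 1.1. Background and Related Work

Later analyses of variance-reduced stochastic proximal point methods mostly treat convex components. Traoré et al. [20] cover smooth convex sums. For $\mu$-strongly convex components under similarity, Khaled and Jin [10] proved the complexity $\tilde O(N+\delta^2/\mu^2)$ for the loopless version of the method. Gasanov and Richtárik [7] proved $\tilde O(N+N\delta/\mu)$, using steps of order $1/(m\delta)$, where $m$ is the expected loop length. The bound $\tilde O(N+\sqrt N\delta/\mu)$ and an accelerated one were obtained in [13] for different algorithms. Steps of order $1/(\bar L\sqrt m)$ appear in the analysis of SVRG for convex sums of nonconvex functions [2].

On smooth nonconvex sums, SVRG needs $O(N+N^{2/3}\epsilon^{-2})$ component gradients [3, 16]. For composite problems, the analysis in [17] reaches $N^{2/3}$ with batches of size $N^{2/3}$ and gives the factor $N$ for $b=1$. Allen-Zhu [1] obtained the factor $N^{2/3}(\bar L^2\rho)^{1/3}$ by adding regularization and sub-epochs to SVRG. Recursive gradient estimators attain the optimal factor $\sqrt N$ [6, 15] and have also been used under similarity [9]. We are not aware of an earlier proof that SVRG itself cannot attain this factor.

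Our upper bounds combine the Moreau envelope technique of Davis and Drusvyatskiy [5] with a moving comparison point, as in the last-iterate analysis of Zamani and Glineur [21]. Our nonconvex counterexample is a Brownian ratchet [18], which we analyze with a perturbed test function [11]. Noise-induced drift of stochastic gradient methods along valleys is studied in [12].

### 1.2. Contributions

- We prove convergence of the unmodified method for steps of order $\alpha^\star$, allowing variable step sizes and inexact updates. For $b=1$ and $\delta,\rho\approx\bar L$, the admissible step grows from $1/(m\bar L)$ to $1/(m^{2/3}\bar L)$. For convex components it grows to $1/(\sqrt m\,\delta)$.
- We obtain the factor $N^{2/3}$ for composite problems already with $b=1$. In the strongly convex case we obtain $\tilde O(N+\sqrt N\delta/\mu)$, which improves the bounds in [7, 10].
- We show that both terms in (1.3) are necessary, for all $m$, $b$, $\delta$, and $\rho$.
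- We prove an $\Omega(N^{2/3}\epsilon^{-2})$ lower bound for SNSPP and for SVRG. It holds for all constant step sizes, batch sizes, and loop lengths.

## 2. Preliminaries

For $M\succeq0$, let $\|x\|_M^2:=\langle x,Mx\rangle$. A function $g$ is $\rho$-weakly convex if $g+\frac\rho2\|\cdot\|^2$ is convex, and $L$-smooth if $\nabla g$ is $L$-Lipschitz. If $\psi$ is $\rho$-weakly convex, $\nu>0$, and $\nu\rho<1$, we set

$$\psi_\nu(x):=\min_z\ \psi(z)+\frac1{2\nu}\|z-x\|^2,\qquad G_\nu(x):=\nabla\psi_\nu(x)=\frac{x-\operatorname{prox}_{\nu\psi}(x)}{\nu}.$$

Stationarity is measured in [14] by $F^\alpha_{\rm nat}(x):=x-\operatorname{prox}_{\alpha\varphi}(x-\alpha\nabla f(x))$ and $F_{\rm nat}:=F^1_{\rm nat}$. If $f$ is $L$-smooth, then

$$\alpha^{-1}\|F^\alpha_{\rm nat}(x)\|\le\max\{1,\nu/\alpha\}\,(1+\nu L)\,\|G_\nu(x)\|\qquad\forall\,\alpha>0.\tag{2.1}$$

Indeed, $p=\operatorname{prox}_{\nu\psi}(x)$ satisfies $p=\operatorname{prox}_{\nu\varphi}(x-\nu\nabla f(p))$, so nonexpansiveness gives the case $\alpha=\nu$. The other cases follow because $\|F^\alpha_{\rm nat}(x)\|$ is nondecreasing and $\alpha^{-1}\|F^\alpha_{\rm nat}(x)\|$ is nonincreasing in $\alpha$ [4, Thm. 10.9]. If $\varphi=0$, the left side of (2.1) equals $\|\nabla f(x)\|$.

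## 3. The Stochastic Proximal Point Method

### 3.1. Assumptions

Set $M_i:=\gamma_iA_i^\top A_i$ and $M_N:=\frac1N\sum_iM_i$.

**Assumption 3.1.**

- **(A1)** Each $f_i$ is $C^1$ and $\gamma_i$-weakly convex with $\gamma_i\ge0$, and $\|M_N\|\le\rho$.
- **(A2)** $\psi^\star:=\inf\psi>-\infty$.
- **(A3)** For all $x,y\in\mathbb R^n$,

$$\frac1N\sum_{i=1}^N\|\nabla(F_i-f)(x)-\nabla(F_i-f)(y)\|^2\le\delta^2\|x-y\|^2.\tag{3.1}$$

We also set $\delta_M^2:=\|\frac1N\sum_i(M_i-M_N)^2\|$. This number vanishes if all $M_i$ coincide, in particular if all $\gamma_i=0$. By (A1), $\psi$ is $\rho$-weakly convex. The assumptions of [14] imply Assumption 3.1 with $\delta=\bar L$ and $\rho=\bar M$, and they give $\delta_M\le\bar M$.

### 3.2. Algorithmic Framework

We consider SNSPP with the last inner iterate as the next reference point (Option I in [14]). For a tuple $\mathcal S$ of indices, $f_{\mathcal S}$ and $M_{\mathcal S}$ denote the averages of $F_i$ and $M_i$ over $\mathcal S$.

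**Algorithm 3.2 (SNSPP).** Given $\tilde x^0$, repeat the following for $s=0,1,\dots$

1. Set $x^0:=\tilde x:=\tilde x^s$.
2. For $k=0,\dots,m-1$, draw a $b$-tuple $\mathcal S_k$ uniformly with replacement and set $v^k:=\nabla f(\tilde x)-\nabla f_{\mathcal S_k}(\tilde x)$. Compute $x^{k+1}$ with $\|x^{k+1}-\hat x^{k+1}\|\le\alpha_k\varepsilon_k$, where $\hat x^{k+1}$ minimizes
$$Q_k(z):=f_{\mathcal S_k}(z)+\varphi(z)+\langle v^k,z-x^k\rangle+\tfrac12\|z-x^k\|^2_{M_{\mathcal S_k}}+\tfrac1{2\alpha_k}\|z-x^k\|^2.$$
3. Set $\tilde x^{s+1}:=x^m$.

We write $x^{s,k}$, $\alpha^s_k$, and $\varepsilon^s_k$ when the outer index matters. The step sizes are deterministic, and the tolerances may depend on $\tilde x^s$. We assume a deterministic subproblem solver, so each iterate takes finitely many values. By [14, Prop. 5.1], the semismooth Newton solver of that paper meets the accuracy requirement with $\varepsilon_k$ a fixed multiple of its stopping tolerance.

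We call $\eta_k:=\alpha_k/(1+\alpha_k\rho)$ the *effective step size*. The *cost* of $S$ outer loops is $S(N+mb)$, the number of component accesses. It does not include the work of the subproblem solver.

## 4. Convergence Analysis

The step size enters through

$$\Theta(\alpha):=\frac{\alpha^2\delta^2m}{b}\,(1+\alpha\rho m),$$

which is of order one exactly when $\alpha$ is of order $\alpha^\star$.

### 4.1. Weakly Convex Case

**Theorem 4.1.** *Let Assumption 3.1 hold and let $0<\alpha^s_k\le\bar\alpha$, where*

$$\Theta(\bar\alpha)\le\frac1{240},\qquad\frac{\bar\alpha^2\delta_M^2}{b}(1+\bar\alpha\rho)\le\frac1{48}.\tag{4.1}$$

*Set $\lambda:=\bar\alpha m/(4+4\bar\alpha\rho m)$. Then, conditionally on the history up to $\tilde x^s$,*

$$\mathbb E\,\psi_\lambda(\tilde x^{s+1})\le\psi_\lambda(\tilde x^s)-\frac1{32}\sum_{k=0}^{m-1}\eta_k\,\mathbb E\|G_\lambda(x^k)\|^2+4\sum_{k=0}^{m-1}\frac{\alpha_k^2\varepsilon_k^2}{\eta_k}.\tag{4.2}$$

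*If $\sum_{s,k}\alpha^s_k=\infty$ and $\sum_{s,k}\alpha^s_k\,\mathbb E(\varepsilon^s_k)^2<\infty$, then for every $k$ we have $G_\lambda(x^{s,k})\to0$ almost surely and in mean square as $s\to\infty$. If $f$ is $L$-smooth, the same holds for $F_{\rm nat}(x^{s,k})$.*

The second condition in (4.1) follows from the first whenever $\delta_M\le\delta$.

**Corollary 4.2.** *In Theorem 4.1, let $\alpha_k^s=\bar\alpha=\alpha$ and $\varepsilon^s_k\le\varepsilon$, and let $\Delta:=\psi(\tilde x^0)-\psi^\star$. If $x_\pi$ is drawn uniformly from $\{x^{s,k}:s<S,\ k<m\}$, then*

$$\mathbb E\|G_\lambda(x_\pi)\|^2\le\frac{32(1+\alpha\rho)\Delta}{\alpha mS}+128(1+\alpha\rho)^2\varepsilon^2.$$

*Suppose further that $\delta>0$, $\delta_M\le\delta$, $b\le N$, $m=\lceil N/b\rceil$, $\Theta(\alpha)=1/240$, and $\varepsilon\le\epsilon/(16+16\alpha\rho)$. Then $\mathbb E\|G_\lambda(x_\pi)\|^2\le\epsilon^2$ is reached at cost*

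$$O\Big(N+\big[\sqrt N\,\delta+N^{2/3}(\rho\delta^2)^{1/3}+b\rho\big]\frac{\Delta}{\epsilon^2}\Big).\tag{4.3}$$

**Remark 4.3.** Any upper bound on $\|M_N\|$ may serve as $\rho$. Suppose $32\bar\alpha$ is an admissible step size in [14, Thm. 6.1]. Then (4.1) holds with $\rho=1/\bar\alpha$, and $\lambda\le\bar\alpha/4$. By (2.1), we therefore recover [14, Thm. 6.1 and Cor. 6.2] up to absolute constants. For larger steps, the rate refers to the residual at the scale $\lambda$ rather than $\alpha$. For instance, if $\delta_M\le\delta=\rho=\bar L$, then (4.3) gives $\mathbb E\|\lambda^{-1}F^\lambda_{\rm nat}(x_\pi)\|^2\le\epsilon^2$ at cost $O(N+N^{2/3}\bar L\Delta/\epsilon^2)$ for every $b\le N^{2/3}$.

The proofs are in Appendix B.

### 4.2. Strongly Convex Case

**Theorem 4.4.** *Let Assumption 3.1 hold with all $\gamma_i=0$ and $\rho=0$, and let $\psi$ be $\mu$-strongly convex. Use a constant step size with $\alpha^2\delta^2m/b\le1/240$ and tolerances $\varepsilon^s_k\le\|G_\lambda(\tilde x^s)\|/16$, where $\lambda=\alpha m/4$. Then*

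$$\mathbb E[\psi_\lambda(\tilde x^{s+1})-\psi^\star]\le\Big(1-\frac{\alpha\mu m}{4(4+\alpha\mu m)}\Big)\,\mathbb E[\psi_\lambda(\tilde x^s)-\psi^\star].$$

*For $\delta>0$, $b\le N$, $m=\lceil N/b\rceil$, and the largest admissible $\alpha$, reducing the expected gap by a factor $\epsilon$ costs $O\big((N+\sqrt N\delta/\mu)\log(1/\epsilon)\big)$.*

For smooth $f$, (2.1) shows that the tolerance can be enforced through the computable quantity $\|F_{\rm nat}(\tilde x^s)\|$. The proof is in Appendix C.

## 5. Sharpness of the Step Size Condition

**Theorem 5.1.** *There is an absolute constant $C$ with the following property. Let $\alpha,\delta>0$, $\rho\ge0$, and $m,b\in\mathbb N$, and set $\eta:=\alpha/(1+\alpha\rho)$. If $\Theta(\eta)\ge C$, then there is an instance of (1.1) with $n\le4$, $\varphi=0$, and $\delta_M=0$ that satisfies Assumption 3.1 and the regularity assumptions of [14], and for which exact SNSPP with step size $\alpha$ gives*

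$$\mathbb E\|\nabla f(\tilde x^s)\|\ge c\,2^s\quad\text{for all $s$ and some } c>0.$$

*If $\alpha^2\delta^2m/b\ge C$, the components can be taken convex and quadratic, and then also $\|\nabla f(\tilde x^s)\|\to\infty$ almost surely.*

For $\alpha\rho\le1$ we have $\Theta(\eta)\ge\Theta(\alpha)/8$. In this range, which contains every step size when $\rho=0$, the first condition in (4.1) is therefore necessary up to a constant. In general $\eta\le1/\rho$. Hence, over the class of problems with $\delta_M\le\delta$, the largest effective step size that guarantees convergence has the order $\min\{\alpha^\star,1/\rho\}$.

Now let $\varphi=0$, $A_i=I$, and $\gamma_i=\gamma$. With a constant step size, exact SNSPP and SVRG both take the form

$$x^{k+1}=x^k-\eta\,[\nabla f_{\mathcal S_k}(x^\circ)-\nabla f_{\mathcal S_k}(\tilde x)+\nabla f(\tilde x)].\tag{5.1}$$

For SNSPP, $x^\circ=x^{k+1}$ and $\eta=\alpha/(1+\alpha\gamma)$. For SVRG, $x^\circ=x^k$ and $\eta=\alpha$. As in [16], SVRG uses the last inner iterate as the next reference point.

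**Theorem 5.2.** *For every $r\in\mathbb N$ there is $c(r)>0$ with the following property. Let $N\ge3$ and $L,\Delta>0$. Run SVRG, or exact SNSPP with $\gamma\ge L$, with arbitrary constant parameters $\alpha,m,b$ for $S$ outer loops, at cost $\mathcal C=S(N+mb)$. Then there are $L$-smooth functions $F_1,\dots,F_N$ of at most four variables, and a starting point with $f(\tilde x^0)-\inf f\le\Delta$, such that every iterate satisfies*

$$\mathbb E\|\nabla f(x^{s,k})\|^2\ge c(r)\,\frac{N^{2/3}L\Delta}{\mathcal C}.$$

*If $\mathcal C\le N^r$, then with probability at least $1-1/N$ the same bound holds for $\min_{s,k}\|\nabla f(x^{s,k})\|^2$.*

This matches the term $N^{2/3}L\Delta/\epsilon^2$ in Corollary 4.2 and in [16]. The proofs are in Appendix D.

## 6. Conclusion

The variance-reduced stochastic proximal point method has the step size threshold (1.3). Its worst-case factor on smooth nonconvex sums is $N^{2/3}$, as is that of SVRG, so tuning constant parameters cannot close the gap to recursive estimators.

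Some questions remain open. In the nonconvex regime we prove divergence in expectation, and with high probability over polynomial horizons, but not almost surely. We do not decide stability when $\alpha\rho>1$, $\Theta(\alpha)$ is large, and $\Theta(\eta)$ is small; there the effective step size is already within a factor two of $1/\rho$. We also do not prove that the condition on $\delta_M$ is necessary.

## Appendix A. Auxiliary Results

We write $\mathbb E_k$ for the expectation conditioned on the history before $\mathcal S_k$ is drawn. We use two standard results.

- *Robbins–Siegmund* [19]. Let $X_k,Y_k,Z_k\ge0$ be adapted, with $\mathbb E_kX_{k+1}\le X_k-Y_k+Z_k$ and $\sum Z_k<\infty$ almost surely. Then, almost surely, $X_k$ converges and $\sum Y_k<\infty$.
- *Burkholder–Rosenthal* [8, Thm. 2.11], applied coordinatewise. For $q\ge2$, a martingale $\mathcal M$ in fixed dimension with $\mathcal M_0=0$ and differences $d_k$ satisfies
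$$\mathbb E\max_k\|\mathcal M_k\|^q\le C_q\Big[\mathbb E\Big(\sum\nolimits_k\mathbb E_k\|d_k\|^2\Big)^{q/2}+\sum\nolimits_k\mathbb E\|d_k\|^q\Big].\tag{A.1}$$

In the setting of Theorem 4.1, define

$$\bar Q_k:=\mathbb E_kQ_k=\psi+\tfrac12\|\cdot-x^k\|^2_{M_N+I/\alpha_k},\qquad\bar x^{k+1}:=\arg\min\bar Q_k,\qquad\xi^k:=\nabla(Q_k-\bar Q_k)(\bar x^{k+1}),$$

where $Q_k-\bar Q_k$ denotes the difference of the smooth parts. Thus

$$\xi^k=\nabla(f_{\mathcal S_k}-f)(\bar x^{k+1})-\nabla(f_{\mathcal S_k}-f)(\tilde x)+(M_{\mathcal S_k}-M_N)(\bar x^{k+1}-x^k).$$

The point $\bar x^{k+1}$ does not depend on $\mathcal S_k$, so (A3) gives

$$V_k:=\mathbb E_k\|\xi^k\|^2\le\frac2b\big(\delta^2\|\bar x^{k+1}-\tilde x\|^2+\delta_M^2\|\bar x^{k+1}-x^k\|^2\big).\tag{A.2}$$

Set $n_k:=\alpha_k^2V_k/\lambda$ and $e_k:=4\alpha_k^2\varepsilon_k^2/\eta_k$. The definition of $\lambda$ gives

$$\eta_k\le4\lambda,\qquad4\lambda\rho\le1,\qquad4\lambda\le\bar\alpha m.$$

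**Lemma A.1.** *Let $\nu\in[\lambda,2\lambda]$, and let $z\in\operatorname{dom}\varphi$ be determined before $\mathcal S_k$ is drawn. Set $\nu':=\nu-\eta_k/8$ and $z^+:=z+\frac{\alpha_k}{\nu'+\alpha_k}(\bar x^{k+1}-z)$. Then*

$$\psi(z^+)+\frac{\mathbb E_k\|x^{k+1}-z^+\|^2}{2\nu}\le\psi(z)+\frac{\|x^k-z\|^2}{2(\nu+\eta_k/4)}-\frac{\|z^+-z\|^2}{4\alpha_k}-\frac{\|\bar x^{k+1}-x^k\|^2}{2(2\lambda+\bar\alpha)}+n_k+e_k.$$

*Proof.* We drop iteration indices and set $\beta:=\alpha/(\nu'+\alpha)$ and $d:=\bar x-z$. Note that $\nu'\in[\lambda/2,2\lambda]$ and $\rho\nu'\le1/2$.

By (A1), $Q$ and $\bar Q$ are $1/\alpha$-strongly convex. Since $0\in\partial\bar Q(\bar x)$, we have $\xi\in\partial Q(\bar x)$, and hence $Q(\hat x)\ge Q(\bar x)-\frac\alpha2\|\xi\|^2$. Moreover, $Q(z^+)\ge Q(\hat x)+\frac1{2\alpha}\|\hat x-z^+\|^2$. Neither $z^+$ nor $\bar x$ depends on the current sample, so

$$\mathbb E_k\|\hat x-z^+\|^2\le2\alpha\,[\bar Q(z^+)-\bar Q(\bar x)]+\alpha^2V.$$

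Strong convexity of $\bar Q$ along $[z,\bar x]$ and the identity $\beta/(1-\beta)=\alpha/\nu'$ give

$$\frac\alpha{\nu'}[\bar Q(z^+)-\bar Q(\bar x)]\le\bar Q(z)-\bar Q(z^+)-\frac\beta{2\alpha}\|d\|^2.$$

The matrix $P:=M_N+I/\alpha$ satisfies $I/\alpha\preceq P\preceq I/\eta$ and

$$\|z-x\|_P^2-\|z^+-x\|_P^2=\beta\|z-x\|_P^2-\beta\|\bar x-x\|_P^2+\beta(1-\beta)\|d\|_P^2.$$

Combining the last three displays, we obtain

$$\psi(z^+)+\frac{\mathbb E_k\|\hat x-z^+\|^2}{2\nu'}\le\psi(z)+\frac\beta{2\eta}\|z-x\|^2-\frac\beta{2\alpha}\|\bar x-x\|^2+\frac\beta2\Big[\frac{1-\beta}\eta-\frac1\alpha\Big]\|d\|^2+\frac{\alpha^2V}{2\nu'}.$$

The coefficients satisfy

$$\frac\eta\beta=\nu'+\eta(1-\rho\nu')\ge\nu+\frac\eta4,\qquad\frac\beta\alpha\ge\frac1{2\lambda+\bar\alpha},\qquad\frac{1-\beta}\eta-\frac1\alpha=-\frac\beta\alpha(1-\rho\nu')\le-\frac\beta{2\alpha}.$$

Finally, $z^+-z=\beta d$, and Cauchy–Schwarz gives $\|x^{k+1}-z^+\|^2/\nu\le\|\hat x-z^+\|^2/\nu'+8\|x^{k+1}-\hat x\|^2/\eta$. ∎

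## Appendix B. Proof for the Weakly Convex Case

*Proof of Theorem 4.1.* We apply Lemma A.1 with two different comparison points.

**Step 1: the proximal point.** Take $z=\operatorname{prox}_{\nu\psi}(x^k)$. Since $\|x^k-z\|=\nu\|G_\nu(x^k)\|$ and $\eta_k/4\le\nu$, we get, for every $\nu\in[\lambda,2\lambda]$,

$$\mathbb E_k\psi_\nu(x^{k+1})\le\psi_\nu(x^k)-\frac{\eta_k}{16}\|G_\nu(x^k)\|^2+n_k+e_k.\tag{B.1}$$

**Step 2: a moving point.** Fix $s$ and condition on the history up to $x^0=\tilde x^s$. Set

$$t:=\frac1{\bar\alpha m}\sum_{j=0}^{m-1}\alpha_j\le1,\qquad\nu_k:=\lambda\Big(1+\frac1{\bar\alpha m}\sum_{j=k}^{m-1}\alpha_j\Big).$$

Then $\nu_0=\lambda(1+t)$, $\nu_m=\lambda$, and $\nu_k\le\nu_{k+1}+\eta_k/4$. Let $z^0:=\operatorname{prox}_{\lambda\psi}(x^0)$, and let $z^{k+1}$ be the point $z^+$ of Lemma A.1 for $z=z^k$ and $\nu=\nu_{k+1}$. Define

$$U:=\sum_k\frac{\mathbb E\|z^{k+1}-z^k\|^2}{\alpha_k},\quad W:=\sum_k\frac{\mathbb E\|\bar x^{k+1}-x^k\|^2}{2\lambda+\bar\alpha},\quad\mathcal N:=\sum_k\mathbb E\,n_k,\quad\mathcal E:=\sum_ke_k.$$

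The terms $\psi(z^k)+\|x^k-z^k\|^2/(2\nu_k)$ telescope. Using $1/(1+t)\le1-t/2$, we obtain

$$\mathbb E\,\psi_\lambda(x^m)\le\psi_\lambda(x^0)-\frac{t\lambda}4\|G_\lambda(x^0)\|^2-\frac U4-\frac W2+\mathcal N+\mathcal E.\tag{B.2}$$

To bound $\mathcal N$, split $\bar x^{k+1}-x^0$ at $z^{k+1}$ and $z^0$. The three pieces satisfy

$$\|\bar x^{k+1}-z^{k+1}\|\le\frac{2\lambda}{\alpha_k}\|z^{k+1}-z^k\|,\qquad\mathbb E\|z^{k+1}-z^0\|^2\le\bar\alpha mU,\qquad\|z^0-x^0\|=\lambda\|G_\lambda(x^0)\|.$$

We also have $\sum_k\alpha_k^2\le\bar\alpha^2mt$ and $(2\lambda+\bar\alpha)/\lambda\le6(1+\bar\alpha\rho)$. Hence (A.2) and (4.1) give

$$\begin{aligned}\mathcal N&\le\frac{6\delta^2}{b\lambda}\Big[(4\lambda^2\bar\alpha+\bar\alpha^3m^2)U+\bar\alpha^2mt\lambda^2\|G_\lambda(x^0)\|^2\Big]+\frac{12\bar\alpha^2\delta_M^2}b(1+\bar\alpha\rho)W\\&\le30\,\Theta(\bar\alpha)U+6\,\Theta(\bar\alpha)\,t\lambda\|G_\lambda(x^0)\|^2+\frac W4\ \le\ \frac U8+\frac{t\lambda}{40}\|G_\lambda(x^0)\|^2+\frac W4.\end{aligned}$$

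Writing $\mathcal N=2\mathcal N-\mathcal N$ in (B.2), we arrive at

$$\mathbb E\,\psi_\lambda(x^m)\le\psi_\lambda(x^0)-\frac{t\lambda}5\|G_\lambda(x^0)\|^2-\mathcal N+\mathcal E.\tag{B.3}$$

Now sum (B.1) over $k$ with $\nu=\lambda$ and average the result with (B.3). The terms $\pm\mathcal N$ cancel, which proves (4.2).

**Step 3: convergence.** Number all iterates consecutively by $j$. The hypotheses give $\sum\eta_j=\infty$ and $\sum\mathbb E\,e_j<\infty$. Since $\psi_\lambda\ge\psi^\star$, summing (B.3) over $s$ shows that $\sum\mathbb E\,n_j<\infty$.

Apply the Robbins–Siegmund theorem to (B.1) with $\nu=\lambda$ and with $\nu=2\lambda$. Almost surely, both $\psi_\lambda(x^j)$ and $\psi_{2\lambda}(x^j)$ converge, and $\liminf\|G_{2\lambda}(x^j)\|=0$. Inserting the minimizer of each envelope into the other gives

$$\frac\lambda4\|G_\lambda(x)\|^2\le\psi_\lambda(x)-\psi_{2\lambda}(x)\le\lambda\|G_{2\lambda}(x)\|^2.$$

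Along the iterates, the middle term converges and has limit inferior zero. Hence $G_\lambda(x^j)\to0$ almost surely. The same argument applied to the expectations gives $\mathbb E\|G_\lambda(x^j)\|^2\to0$. The claim for $F_{\rm nat}$ follows from (2.1). ∎

*Proof of Corollary 4.2.* Sum (4.2) over $s<S$ and use $\psi^\star\le\psi_\lambda\le\psi$. This gives the first bound. For the second, take $S=\lceil64(\alpha^{-1}+\rho)\Delta/(m\epsilon^2)\rceil$. We have $N+mb\le3N$, $N/m\le b$, and $b/\alpha=O\big(\delta\sqrt{mb}+(\rho\delta^2)^{1/3}(mb)^{2/3}\big)$, which yields (4.3). ∎

## Appendix C. Proof for the Strongly Convex Case

*Proof of Theorem 4.4.* In (B.3) we now have $t=1$ and $\mathcal E\le\frac\lambda{16}\|G_\lambda(\tilde x^s)\|^2$. Each outer loop therefore decreases $\psi_\lambda$ in expectation by at least $\frac\lambda8\|G_\lambda(\tilde x^s)\|^2$. The envelope $\psi_\lambda$ is $\mu/(1+\lambda\mu)$-strongly convex with minimum $\psi^\star$, so

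$$\|G_\lambda\|^2\ge\frac{2\mu}{1+\lambda\mu}(\psi_\lambda-\psi^\star).$$

This gives the contraction factor. The cost bound follows from $\alpha m\ge\sqrt{N/240}/\delta$. ∎

## Appendix D. Proofs of the Lower Bounds

### D.1. A Convex Example

**Proposition D.1.** *If $\alpha^2\delta^2m/b$ exceeds an absolute constant, there is an instance with $n=1$, convex quadratic components, and $\gamma_i=0$ that satisfies (3.1), and for which exact SNSPP gives $\mathbb E|\tilde x^s|\ge2^s$ and $|\tilde x^s|\to\infty$ almost surely.*

*Proof.* Let $N=4mb$, $f_i(z)=z^2/2$, $A_1=\sqrt a$, $A_i=0$ for $i>1$, and $\tilde x^0=1$. Put $X:=\alpha a/(4b)$. Then (3.1) holds whenever $X\le X_0:=\frac12\alpha\delta\sqrt{m/b}$.

Let $\ell_k$ count the occurrences of the index $1$ in $\mathcal S_k$, and let $\ell:=\sum_{k<m}\ell_k$. Then $\mathbb E\ell=1/4$. The iterates are $x^k=(1+y_k)\tilde x$, where

$$y_0=0,\qquad y_{k+1}=\frac{y_k-X/m}{1+4X\ell_k}.$$

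So each outer loop multiplies $\tilde x$ by an independent copy of $R:=1+y_m$. If $\ell=0$, which has probability at least $3/4$, then $R=1-X$. In general, $R\prod_k(1+4X\ell_k)$ is a polynomial in $X$ of degree at most $1+\ell$ with value $1$ at $X=0$. The product is at most $(1+4X)^\ell$.

The function $\xi\mapsto2\int_{1/2}^1\log|1-\xi t|\,dt$ is continuous on $\mathbb C$ and tends to $+\infty$ at infinity, so it is bounded below by some $-C_0\le0$. Factoring the polynomial, we get, for $X_0\ge4$,

$$\frac2{X_0}\int_{X_0/2}^{X_0}\mathbb E\log|R|\,dX\ge\frac34\log\Big(\frac{X_0}2-1\Big)-\frac{C_0}2-\frac14\log(1+4X_0).$$

For large $X_0$, some admissible $X$ therefore satisfies $\mathbb E\log|R|>\log2$. Jensen's inequality and the strong law of large numbers finish the proof. ∎

### D.2. A Nonconvex Example

**Proposition D.2.** *For every $r\in\mathbb N$ there is $C_r\ge4$ with the following property. Let $\eta,\rho,\delta>0$ and $b,m_0,m\in\mathbb N$ satisfy*

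$$m_0\le m,\qquad\eta\rho\le1,\qquad\eta\delta^2\le\rho b,\qquad\eta^3\rho\delta^2m_0^2/b\ge C_r,\tag{D.1}$$

*and let $N=N_0\lceil\delta^2/\rho^2\rceil$ with an integer $N_0\ge3$. Split each outer loop into blocks with lengths in $[m_0,2m_0)$, and number all blocks consecutively by $j=0,1,\dots$ Then there are $F_1,\dots,F_N\in C^\infty(\mathbb R^4)$ with Lipschitz gradients, and a point $\tilde x^0$, such that the following hold.*

1. *Each $F_l$ is $(\rho/2)$-weakly convex, and is $(\rho/2)$-smooth if $\delta\le\rho$. Moreover, (3.1) holds, $f\ge0$, and $0<f(\tilde x^0)\le1/(\eta m_0)$.*
2. *For both versions of (5.1) and every $J$, with probability at least $(1-(\eta\rho m_0)^{-r})^{J+1}$, each iterate $x$ of each block $j\le J$, endpoints included, satisfies $\|\nabla f(x)\|\ge8^j/(50\eta m_0)$.*

Condition (D.1) implies $\eta\rho m_0\ge\sqrt{C_r}\ge2$. Hence each iterate $x$ of block $j$ satisfies

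$$\mathbb E\|\nabla f(x)\|\ge4^j/(100\eta m_0).\tag{D.2}$$

The example has a fast variable $u$ and a slow variable $w$. As $w$ leaves its reference value, the sampling noise in $u$ grows. An oscillating coupling turns this noise into a drift that moves $w$ outward along a spiral, which keeps the noise large.

*Proof.* We identify $\mathbb R^4$ with $\mathbb R^2\times\mathbb C$, write $x=(u,w)$, and denote the imaginary unit by $\mathrm i$.

**Step 1: constants.** Let $c_0$ be the smaller of $1/2$ and

$$\inf\{|1-e^{t-(1+\mathrm i)a}|:\ t\in[\tfrac12,1],\ a\ge0\}.$$

A zero would require $t=a\in2\pi\mathbb Z$, and the expression tends to $1$ as $a\to\infty$. Hence $c_0>0$. Set

$$\Lambda_0:=60/c_0^2,\qquad\bar P:=10\Lambda_0(1+e^3)^2,\qquad\bar R:=2e^{2\bar P}.$$

We will choose, in this order, a small $\kappa\in(0,1)$, a small $c_1\in(0,1)$, and a large $C_r$. Define

$$h:=c_1\eta\rho\le c_1,\qquad K:=hm_0,\qquad\tau:=\frac1{\lfloor\kappa^2K/\Lambda_0\rfloor},\qquad\Lambda:=\kappa^2\tau K\in[\Lambda_0,2\Lambda_0].$$

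Since $K\ge c_1\sqrt{C_r}$, a large $C_r$ makes $\tau$ arbitrarily small. Also $1/K\le\tau$.

Below, $O(\cdot)$ hides only absolute constants. The symbol $o(1)$ denotes a quantity that tends to zero uniformly as $c_1+\tau\to0$, with $\kappa$ and the order of the moments fixed.

**Step 2: the objective.** Let $H:=\operatorname{diag}(h_1,h_2):=\operatorname{diag}(1,3)$ and

$$c(\theta):=(\cos\theta+3\sin\theta,\ \cos\theta-3\sin\theta),\qquad\Gamma(\theta,\zeta):=\langle Hc(\theta),\tanh(\kappa\zeta)\rangle+\tfrac{\kappa^2}2\|c(\theta)\|_H^2,$$

where $\tanh$ acts componentwise. For $w\ne0$, set

$$\ell:=\tau|w|,\qquad\zeta:=u/\ell,\qquad\theta:=(\log|w|+\arg w)/\tau.$$

Since $1/\tau$ is an integer, $\theta$ is well defined modulo $2\pi$. Fix a smooth function $\phi_0$ with values in $[0,1]$ that vanishes on $[0,1/100]$ and equals one on $[1/50,\infty)$. Define

$$g(x):=\frac{|w|^2}{2K}+\frac12\|u\|_H^2+\phi_0(|w|)\,\ell^2\,\Gamma(\theta,\zeta).$$

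This function is $C^\infty$. As a function of $(u,\ell,\theta)$, the term $\ell^2\Gamma(\theta,u/\ell)$ has derivatives of size $O(\ell^{2-j})$ when differentiated $j\le2$ times in $(u,\ell)$ and at most twice in $\theta$. With respect to $w$, we have $\nabla\ell=O(1)$, $\nabla^2\ell=O(\ell^{-1})$, $\nabla\theta=O(\ell^{-1})$, and $\nabla^2\theta=O(\ell^{-2})$. Hence $g$ is $L_g$-smooth with an absolute constant $L_g$.

The inequality $|\tanh t|\le|t|$ gives $\frac12\|\zeta\|_H^2+\Gamma\ge\frac12\|\kappa^{-1}\tanh(\kappa\zeta)+\kappa c\|_H^2\ge0$. Therefore $g\ge|w|^2/(2K)$.

For $|w|>1/50$, with subscripts denoting partial derivatives,

$$\nabla_ug=\ell\,(H\zeta+\Gamma_\zeta),\qquad\nabla_wg=w\Big[\frac1K+(1+\mathrm i)\tau\Gamma_\theta+\tau^2\big(2\Gamma-\langle\zeta,\Gamma_\zeta\rangle\big)\Big].\tag{D.3}$$

It follows that $\langle\nabla g(x),(u,(1-\mathrm i)w)\rangle=2g(x)\ge|w|^2/K$, and thus

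$$\|\nabla g(x)\|\ge\frac{|w|}{2K}\qquad\text{if }|w|>\tfrac1{50}\text{ and }\|u\|\le|w|.\tag{D.4}$$

**Step 3: the components.** Let $p:=N_0/N$ and $\mathbf 1:=(1,1)$. Put $a_l:=(\mathbf 1,\kappa^2e^{2\pi\mathrm il/N_0})\in\mathbb R^4$ for $l\le N_0$, and $a_l:=0$ otherwise. Define

$$B_l:=\beta\Big(a_la_l^\top-\frac1N\sum_ja_ja_j^\top\Big),\qquad\beta^2:=\frac{2bh\tau^2}{\eta^2\kappa^4p},\qquad F_l(x):=c_1\rho\,g(x)+\tfrac12\langle x,B_lx\rangle.$$

Then $f=c_1\rho g$. Since $\|a_l\|^2\le3$, we have

$$\|B_l\|\le3\beta,\qquad\frac1N\sum_l\|B_l\|^2\le18\beta^2p,\qquad B_l\succeq-3\beta pI.$$

By (D.1),

$$\beta^2p=\frac{2\Lambda^2b}{\kappa^8c_1\eta^3\rho m_0^2}\le\frac{8\Lambda_0^2\,\delta^2}{\kappa^8c_1C_r}\le\frac{c_1^2\delta^2}{25}$$

for large $C_r$. This proves (3.1). As $p\le\rho^2/\delta^2$, it also gives $B_l\succeq-c_1\rho I$. If $\delta\le\rho$, then $p=1$ and $\|B_l\|\le c_1\rho$.

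We require $c_1(L_g+1)\le1/2$ and take $\tilde x^0:=(0,1)$. Then $g(\tilde x^0)=(\frac12+2\tau\Lambda)/K\le1/K$. Since $c_1\rho/K=1/(\eta m_0)$, part 1 follows.

The recursion (5.1) now reads

$$x^{k+1}=x^k-h\nabla g(x^\circ)-\tau Y_k(x^\circ-\tilde x),\qquad Y_k:=\frac\eta{\tau b}\sum_{l\in\mathcal S_k}B_l,\qquad\tau Y_k\succeq-hI.$$

The $b$ summands of $Y_k$ are independent and centered. Their second moments add up to at most $36h/\kappa^4$. Each has squared norm at most $18h/(\kappa^4pb)$, and (D.1) gives $h/(pb)\le h(1+\delta^2/\rho^2)/b\le2c_1$. By (A.1),

$$\mathbb E\|Y_k\|^2=O(h/\kappa^4),\qquad\mathbb E\|Y_k\|^q=o(h)\quad\text{for each }q\ge3.\tag{D.5}$$

**Step 4: reduction to one block.** Let $\sigma:=1/48$. Call $x$ *regular* if $|w|\ge1$ and $\|u\|\le\tau^{1-\sigma}|w|$. Set

$$\mathcal D:=\{(u,w):\ e^{-3}\le|w|\le\bar R,\ \|u\|\le\tau^{1-2\sigma}\}.$$

*Claim.* Suppose a block $x^0,\dots,x^{m'}$ starts at a regular point, and its reference point $\tilde x$ is regular with $\tilde x=x^0$ or $|\tilde w|\le|w^0|/8$. Then, with conditional probability at least $1-(\eta\rho m_0)^{-r}$, all iterates of the block lie in $|w^0|\,\mathcal D$, the point $x^{m'}$ is regular, and $|w^{m'}|\ge8|w^0|$.

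Part 2 follows from the claim by induction over the blocks, using (D.4) and $2e^3<50$.

To prove the claim, rescale $x$ so that $|w^0|=1$. This preserves $L_g$ and $Y_k$. On $\{|w|>1/50\}$ it only adds a constant to $\theta$, which affects none of the estimates below. We have $|\tilde w|\le1$ and $\|\tilde u\|=o(1)$.

**Step 5: moments of one step.** Let $x=x^k\in\mathcal D$, and write

$$D:=(x^{k+1}-x)/\tau,\qquad d:=x-\tilde x,\qquad Z:=1+\|u\|/\tau.$$

By (D.3), $\nabla g(x)=O(\tau Z)$. The explicit increment is

$$D_0:=-\tfrac h\tau\nabla g(x)-Y_kd=O(hZ+\|Y_k\|).$$

For SVRG we have $D=D_0$. For SNSPP,

$$D=D_0-\tfrac h\tau[\nabla g(x+\tau D)-\nabla g(x)]-\tau Y_kD.$$

Taking the inner product with $D$ gives $\|D\|\le2\|D_0\|$. Consequently, $\|D-D_0\|\le2(hL_g+\tau\|Y_k\|)\|D_0\|$ in both cases.

The covariance of $Y_kd$ is $2h/(\kappa^4p)$ times that of $a_l\langle a_l,d\rangle$ for a uniform index $l$. The $N_0$-th roots of unity have mean zero and second moment matrix $I/2$. For $d=(0,w-\tilde w)$, the $uu$-block of the covariance of $Y_kd$ is therefore $h|w-\tilde w|^2\mathbf 1\mathbf 1^\top$, and the other blocks are $O(\kappa^2h)$. The part $u-\tilde u=o(1)$ of $d$ contributes $o(h)$. With (D.5), we obtain

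$$\begin{aligned}\mathbb E_kD&=-\tfrac h\tau\nabla g(x)+o(h)Z,\\\mathbb E_kDD^\top&=h|w-\tilde w|^2\operatorname{diag}(\mathbf 1\mathbf 1^\top,0)+O(\kappa^2h)+o(h)Z^2,\\\mathbb E_k\|D\|^q&=o(h)Z^q\qquad(q\ge3).\end{aligned}\tag{D.6}$$

Put $y^k:=u^k/\tau$. Then $\mathbb E_kD_u=-hHy^k+O(h)+o(h)Z$ and $\mathbb E_k\|D_u\|^2=O(h)+o(h)Z^2$. For even $q\ge4$, a second-order expansion of $\|\cdot\|^q$ and Young's inequality give

$$\mathbb E_k\|y^{k+1}\|^q\le(1-h)\|y^k\|^q+C_q'h,\tag{D.7}$$

where $C_q'$ depends only on $q$, provided $c_1+\tau$ is small.

**Step 6: the drift of $w$.** Define the $2\times2$ matrix $R(\theta)$ and the corrector $\chi$ by

$$R_{ij}:=\frac{2c_i''\,h_j\,c_j'}{h_i+h_j},\qquad\chi(\theta,\zeta):=-\kappa\langle c',\zeta\rangle+\kappa^2\langle\zeta,R\zeta\rangle.$$

In this step, $c_1(\theta)$ and $c_2(\theta)$ denote the components of $c(\theta)$. Direct computation gives

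$$\begin{aligned}\langle(R+R^\top)\zeta,H\zeta\rangle&=2\langle c'',\zeta\rangle\langle Hc',\zeta\rangle,\\\langle\mathbf 1,R\mathbf 1\rangle&=\langle\mathbf 1,c''\rangle\langle\mathbf 1,c'\rangle+\tfrac12(c_1''c_2'-c_2''c_1')=3+2\sin2\theta.\end{aligned}\tag{D.8}$$

Fix a smooth function $\phi_1$ with compact support in $(0,\infty)$ that equals one near $[e^{-3},\bar R]$. Set

$$\Psi(x):=(1+\mathrm i)\,\phi_1(|w|)\,w\,\chi(\theta,\zeta),\qquad\Xi(x):=w+\tau\Psi(x).$$

On all of $\mathbb R^4$, we have $\tau^j\|\nabla^j\Psi\|=O(\kappa)(1+\|u\|/\tau)^2$ for $j\le3$.

We expand $\Psi(x+\tau D)$ to second order at $x\in\mathcal D$. By (D.6), the remainder has expectation $o(h)Z^5$. The first-order term is

$$(1+\mathrm i)\,w\,\Big[\chi_\theta\operatorname{Re}\frac{(1-\mathrm i)D_w}w+\frac{\langle\chi_\zeta,D_u\rangle}{|w|}\Big]+O(\tau Z^2)[D_w],$$

where the last symbol stands for a linear map of norm $O(\tau Z^2)$ applied to $D_w$. The second-order term has expectation

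$$(1+\mathrm i)\,w\,h\kappa^2\,|1-\tilde w/w|^2\langle\mathbf 1,R\mathbf 1\rangle+O(\kappa^3h)Z^2+o(h)Z^4.$$

Inserting (D.3), (D.6), and $1/(K\tau)=\kappa^2/\Lambda$, we obtain

$$\mathbb E_k\Xi(x^{k+1})-\Xi(x)=-\frac w{m_0}+(1+\mathrm i)\,h\tau\,w\,\mathcal B+h\tau\,\big(O(\kappa^3)+o(1)\big)Z^5,$$

where

$$\mathcal B:=-\Gamma_\theta-\chi_\theta\Big(\frac{\kappa^2}\Lambda+2\Gamma_\theta\Big)-\langle\chi_\zeta,H\zeta+\Gamma_\zeta\rangle+\kappa^2|1-\tilde w/w|^2\langle\mathbf 1,R\mathbf 1\rangle.$$

We have $\Gamma_\zeta=\kappa Hc+O(\kappa^3Z^2)$ and $\Gamma_\theta=\kappa\langle Hc',\zeta\rangle+\kappa^2\langle Hc',c\rangle+O(\kappa^3Z^3)$. Up to errors $O(\kappa^3Z^5)$, the first three terms of $\mathcal B$ are therefore

$$\begin{aligned}&-\kappa\langle Hc',\zeta\rangle-\kappa^2\langle Hc',c\rangle,\\&\ \ 2\kappa^2\langle c'',\zeta\rangle\langle Hc',\zeta\rangle,\\&\ \ \kappa\langle c',H\zeta\rangle+\kappa^2\langle c',Hc\rangle-\kappa^2\langle(R+R^\top)\zeta,H\zeta\rangle.\end{aligned}$$

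By (D.8), they sum to zero. Since $h\tau\kappa^2=\Lambda/m_0$, we conclude, once the $o(1)$ term is below $\kappa^3$, that

$$\mathbb E_k\Xi(x^{k+1})-\Xi(x^k)=\frac1{m_0}\Big[\big(-1+(1+\mathrm i)P_k\big)w^k+O(\kappa)Z_k^5\Big].\tag{D.9}$$

Here $Z_k$ and $\theta_k$ are the values of $Z$ and $\theta$ at $x^k$, and

$$P_k:=\Lambda\,(3+2\sin2\theta_k)\,|1-\tilde w/w^k|^2\in[0,\bar P].$$

**Step 7: a likely event.** Let $T$ be the first index with $x^k\notin\mathcal D$, and let $T=m'$ if there is none. Take $q:=48(r+1)$. In this step, $C$ may depend on $\kappa$ and $r$.

Iterating (D.7) up to time $T$ gives

$$\mathbb E\|y^T\|^q\le\tau^{-q\sigma}+CK,\qquad\mathbb E\big[\|y^{m'}\|^q\,1_{T=m'}\big]\le e^{-K}\tau^{-q\sigma}+C.$$

We have $1/\tau\le K\le C/\tau$. By Markov's inequality, outside an event of probability $C\tau^{r+1}$,

$$\|y^T\|\le\tau^{-2\sigma},\qquad\text{and}\qquad\|y^{m'}\|\le\tau^{-\sigma}\ \text{ if }T=m'.\tag{D.10}$$

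Next, consider the martingale parts of $\Xi(x^{k\wedge T})$ and $\|y^{k\wedge T}\|^6/K$. Both processes have increments $O(\tau)(Z+\|D\|)^5\|D\|$, and $Z^6=O(\tau^{-1/4})$ on $\mathcal D$. By (D.6), the conditional moments of order $j\in\{2,q\}$ of the martingale differences are at most $Ch\tau^{3j/4}$.

By (A.1), the maximum of each martingale has $q$-th moment at most $C\tau^{3q/4}K^{q/2}\le C\tau^{q/4}$. Outside a further event of probability $C\tau^{q/8}$, both martingales therefore stay below $\tau^{1/8}$ in absolute value.

The total excluded probability is at most $C\tau^{r+1}$. Since $\eta\rho m_0\le2\Lambda_0/(c_1\kappa^2\tau)$, this is at most $(\eta\rho m_0)^{-r}$ for large $C_r$.

**Step 8: growth.** We work on the remaining event. Summing (D.7) with exponent $6$ and using $\|y^0\|^6\le K$ gives

$$\frac1{m_0}\sum_{k<T}Z_k^6=O(1).$$

By (D.10), $\tau\Psi(x^k)=o(1)$ for all $k\le T$. Summing (D.9) now yields

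$$w^k=w^0+\frac1{m_0}\sum_{j<k}\big(-1+(1+\mathrm i)P_j\big)w^j+O(\kappa),\qquad k\le T.$$

The coefficients are bounded, $T<2m_0$, and $1/m_0=h/K=o(1)$. The discrete Gronwall inequality therefore gives

$$w^k=w^0\exp\Big(-\frac k{m_0}+(1+\mathrm i)\Pi_k\Big)+O(\kappa),\qquad\Pi_k:=\frac1{m_0}\sum_{j<k}P_j\in[0,2\bar P].\tag{D.11}$$

For small $\kappa$, this implies $e^{-3}\le|w^T|\le\bar R$. Together with (D.10), it shows that $x^T\in\mathcal D$. Hence $T=m'$.

Let $m_0/2\le k<m_0$. We claim that $|1-\tilde w/w^k|\ge c_0/2$ for small $\kappa$. If $\tilde w=w^0$, this follows from (D.11) and the definition of $c_0$. If $|\tilde w|\le1/8$, it follows from $|\tilde w/w^k|\le e/8+O(\kappa)$.

There are at least $m_0/3$ such indices, so $\Pi_{m'}\ge\Lambda_0c_0^2/12=5$. By (D.11), $|w^{m'}|\ge e^3-O(\kappa)\ge8$. By (D.10), $x^{m'}$ is regular. This proves the claim and the proposition. ∎

### D.3. Proofs of Theorems 5.1 and 5.2

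*Proof of Theorem 5.1.* Write $\Theta(\eta)=\Theta_1+\Theta_2$ with $\Theta_1:=\eta^2\delta^2m/b$ and $\Theta_2:=\Theta_1\,\eta\rho m$.

If $\eta\delta^2>\rho b$, then $\eta\rho m\le\Theta_1$, so $\Theta(\eta)\le\Theta_1+\Theta_1^2$. Hence $\alpha^2\delta^2m/b\ge\Theta_1$ is large, and Proposition D.1 applies. That proposition also gives the last assertion of the theorem.

If $\eta\delta^2\le\rho b$, then $\Theta_1\le\eta\rho m$, so $\Theta(\eta)\le\sqrt{\Theta_2}+\Theta_2$. Thus $\Theta_2$ is large. Apply Proposition D.2 with $r=1$, $m_0=m$, and $N_0\ge\max\{3,b\}$. Take $A_i=I$ and $\gamma_i=\rho$, and use (D.2).

In both examples, $f_i+\frac{\gamma_i}2\|\cdot\|^2$ is $C^\infty$ and strongly convex with a Lipschitz gradient. Its conjugate is therefore $C^\infty$, and the regularity assumptions of [14] hold. ∎

*Proof of Theorem 5.2.* Put $W:=N+mb$. Since $N^{2/3}/\mathcal C\le1/(SW^{1/3})$, it suffices to prove the bounds with a multiple of $L\Delta/(SW^{1/3})$ on the right.

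The case $\eta L>2$ occurs only for SVRG. There we take $F_i(x)=Lx^2/2$ and $f(\tilde x^0)=\Delta$. The modulus of the iterates never decreases, so $|f'(x)|^2\ge2L\Delta$ throughout.

Otherwise, set $\rho=\delta=L/2$, so that $\eta\rho\le1$. Let $C:=C_{3(r+1)}$ be the constant from Proposition D.2.

*Case 1: $\eta\rho m\le CW^{1/3}$.* Let $a^2:=\Delta/(\eta mS+1/L)$. Let every $F_i$ be the Huber function that equals $Lx^2/2$ for $|x|\le a/L$ and $a|x|-a^2/(2L)$ elsewhere. Start at $a(\eta mS+1/L)$, where $f\le\Delta$. In both versions of (5.1), each step subtracts $\eta a$, and all iterates satisfy

$$|f'(x)|^2=a^2\ge\frac{L\Delta}{3CSW^{1/3}}.$$

*Case 2: $\eta\rho m>CW^{1/3}$.* Let $m_0$ be the least integer with $\eta\rho m_0\ge CW^{1/3}$. Then $m_0\le m$ and $\eta\rho m_0\le2CW^{1/3}$. Moreover,

$$\frac{\eta^3\rho\delta^2m_0^2}b=\frac{(\eta\rho m_0)^3}{m_0b}\ge C^3.$$

So Proposition D.2 applies with exponent $3(r+1)$ and $N_0=N$.

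Replace $F_i$ by $t^2F_i(\cdot/t)$ and $\tilde x^0$ by $t\tilde x^0$, with $t$ chosen so that $f(\tilde x^0)=\Delta$. This preserves the smoothness constants and the ratios $\|\nabla f(x^{s,k})\|^2/f(\tilde x^0)$. By (D.2), every iterate satisfies

$$\mathbb E\|\nabla f(x^{s,k})\|^2\ge\frac{\Delta}{10^4\,\eta m_0}\ge\frac{L\Delta}{4\cdot10^4\,C\,W^{1/3}}.$$

There are at most $\mathcal C$ blocks, and $(\eta\rho m_0)^{-3(r+1)}\le N^{-r-1}$. If $\mathcal C\le N^r$, part 2 of Proposition D.2 gives the same bound for all iterates simultaneously, with probability at least $1-1/N$. ∎

## References

[1] Z. Allen-Zhu, *Natasha: Faster non-convex stochastic optimization via strongly non-convex parameter*, arXiv:1702.00763.

[2] Z. Allen-Zhu, *Katyusha X: Practical momentum method for stochastic sum-of-nonconvex optimization*, ICML, 2018.

[3] Z. Allen-Zhu and E. Hazan, *Variance reduction for faster non-convex optimization*, ICML, 2016.

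[4] A. Beck, *First-Order Methods in Optimization*, SIAM, 2017.

[5] D. Davis and D. Drusvyatskiy, *Stochastic model-based minimization of weakly convex functions*, SIAM J. Optim., 29 (2019).

[6] C. Fang, C. J. Li, Z. Lin, and T. Zhang, *SPIDER: Near-optimal non-convex optimization via stochastic path-integrated differential estimator*, NeurIPS, 2018.

[7] E. Gasanov and P. Richtárik, *Speeding up stochastic proximal optimization in the high Hessian dissimilarity setting*, arXiv:2412.13619.

[8] P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.

[9] X. Jiang, A. Rodomanov, and S. U. Stich, *Non-convex federated optimization under cost-aware client selection*, arXiv:2512.05327.

[10] A. Khaled and C. Jin, *Faster federated optimization under second-order similarity*, arXiv:2209.02257.

[11] H. J. Kushner, *Approximation and Weak Convergence Methods for Random Processes*, MIT Press, 1984.

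[12] Z. Li, T. Wang, and S. Arora, *What happens after SGD reaches zero loss? A mathematical framework*, arXiv:2110.06914.

[13] D. Lin, Y. Han, H. Ye, and Z. Zhang, *Stochastic distributed optimization under average second-order similarity: Algorithms and analysis*, arXiv:2304.07504.

[14] A. Milzarek, F. Schaipp, and M. Ulbrich, *A semismooth Newton stochastic proximal point algorithm with variance reduction*, arXiv:2204.00406.

[15] Y. Peng, Z. Tang, and W. Jia, *Dense weak hiding: Closing complexity gaps in nonconvex and PL finite-sum optimization under individual smoothness*, arXiv:2609.00045.

[16] S. J. Reddi, A. Hefny, S. Sra, B. Póczos, and A. Smola, *Stochastic variance reduction for nonconvex optimization*, arXiv:1603.06160.

[17] S. J. Reddi, S. Sra, B. Póczos, and A. Smola, *Fast stochastic methods for nonsmooth nonconvex optimization*, arXiv:1605.06900.

[18] P. Reimann, *Brownian motors: Noisy transport far from equilibrium*, Phys. Rep., 361 (2002).

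[19] H. Robbins and D. Siegmund, *A convergence theorem for non negative almost supermartingales and some applications*, in Optimizing Methods in Statistics, Academic Press, 1971.

[20] C. Traoré, V. Apidopoulos, S. Salzo, and S. Villa, *Variance reduction techniques for stochastic proximal point algorithms*, arXiv:2308.09310.

[21] M. Zamani and F. Glineur, *Exact convergence rate of the last iterate in subgradient methods*, arXiv:2307.11134.
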